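\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\scr}{\mathscr}
\newcommand{\EE}{\mathbb E}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Completing sparse partial factorizations]{Completing sparse partial factorizations of complete uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns Cameron's question on completing partial factorizations of the complete $h$-uniform hypergraph $K_n^h$, with the colored hyperedges allowed to lie anywhere.

Suppose that each color class has at most a fraction $\alpha$ of its final size, and that at most a fraction $\beta$ of the hyperedges at each vertex are colored. A completion need not exist if $\beta>\min\{1/h,(1-\alpha)^{h-1}\}$. The first result shows that, for large $n$, the obvious necessary conditions are sufficient if $\beta<(1-\eta)/h$ and $\beta<\theta(1-\alpha)^{h-1}$, where $\theta>0$ depends only on $\eta>0$. This determines the threshold to within an absolute constant factor for all $h$ and $\alpha$. It also shows that the hypergraph analogue of the constant in the Daykin--H\"aggkvist conjecture is $(1-o(1))/h$ as $h\to\infty$.

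The second result treats colorings of all the hyperedges that meet a set $W$. For large $h$ and $n$, the obvious conditions first fail to be sufficient when $|W|$ is about $n/h^2$.
\end{abstract}

\keywords{complete uniform hypergraphs, embedding, factorization, Baranyai's theorem, absorption, detachments}
\maketitle

\section{Introduction}

A \textit{$q$-hyperedge-coloring} of a hypergraph $\scr F$ gives each hyperedge one of the colors $1,\dots,q$, and $\scr F(j)$ denotes the class of color $j$. The coloring is an \textit{$r$-factorization} if every vertex has degree $r$ in every class. Let $K_n^h$ be the complete $h$-uniform hypergraph on $n$ vertices, where $h\geq2$, and let $N=\binom{n-1}{h-1}$ be its degree.

Answering a problem that goes back to Sylvester, Baranyai \cite{Bar} proved that $K_n^h$ has an $r$-factorization exactly when $h\mid rn$ and $r\mid N$. In 1976 Cameron \cite{Cam} asked which partial $1$-factorizations can be completed. In the generality of \cite[Problem 1]{Bah19}, the question is this:
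\begin{itemize}
\item[] When is a hyperedge-coloring of a sub-hypergraph $\scr F$ of $K_n^h$ part of an $r$-factorization of $K_n^h$?
\end{itemize}

Most work on it assumes that $\scr F$ lies in a smaller complete hypergraph $K_m^h$. H\"aggkvist and Hellgren \cite{HH} showed that a $1$-factorization of $K_m^h$ embeds in one of $K_n^h$, $n>m$, precisely when $h\mid n$ and $n\geq 2m$; see \cite{BN} for $r$-factorizations. Bahmanian and Rodger \cite{BR} embedded arbitrary colorings for $h=3$ when $n$ is at least about $(2+\sqrt2)m$. Their theorem was extended to $h=4,5$ in \cite{Bah19} and to all $h$ in \cite{BJ,WFW}, with bounds on $n$ of order $hm$. These proofs amalgamate the $n-m$ untouched vertices, so they do not apply when the colored hyperedges reach every vertex. In another direction, Cheng, Glock and Lane \cite{CGL} found $1$-factorizations of large regular hypergraphs with minimum $(h-1)$-degree at least $(1/2+o(1))n$. This covers many colorings in which each color class is complete or empty.

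Here we restrict only the density of the coloring. Given $r$, call a coloring of $\scr F\subseteq K_n^h$ \textit{$(\alpha,\beta)$-sparse} if each color class has at most $\alpha rn/h$ hyperedges and each vertex has degree at most $\beta N$ in $\scr F$. No condition is placed on pairs or larger sets of vertices. For $0<\alpha<1$, let $\beta_h(\alpha)$ be the supremum of those $\beta$ such that, for all large $n$ and all $r$, every $(\alpha,\beta)$-sparse coloring that meets the obvious necessary conditions can be completed.

There are two local obstructions: a hyperedge may have no color left, or a color may have no hyperedge left at some vertex. In Section \ref{sec:main} we show that these essentially decide the problem (see Theorem \ref{main} and Lemma \ref{sharp}). For an absolute constant $c>0$ and all $h$ and $\alpha$,
\[
c\min\Big\{\frac1h,(1-\alpha)^{h-1}\Big\}\leq\beta_h(\alpha)\leq\min\Big\{\frac1h,(1-\alpha)^{h-1}\Big\}.
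\]
Moreover $h\beta_h(\alpha)\to1$ whenever $h(1-\alpha)^{h-1}\to\infty$, and $\beta_h(\alpha)\to1/h$ for each fixed $h$ as $\alpha\to0$ (see Theorem \ref{small}). As a special case, colorings of $K_m^h$ embed in factorizations of $K_n^h$ for large $n\geq(2+O(1/h))m$. We do not determine the best constant in the remaining range of $\alpha$, and all our results need $n$ to be large.

In Section \ref{sec:hall} the colored hyperedges are all those that meet a set $W$. Bahmanian \cite[Section 6]{Bah19} conjectured that the obvious conditions then suffice. For large $h$ and $n$ we prove this when $|W|\leq(1-\eta)n/h^2$, and disprove it when $|W|$ is about $(1+\eta)n/h^2$ (see Theorem \ref{hall} and Lemma \ref{hallsharp}).

These results have well-known counterparts for graphs and latin squares. Hall \cite{Hall} completed latin rectangles, and Cruse \cite{Cruse} embedded partial symmetric latin squares. Daykin and H\"aggkvist \cite{DH} conjectured that a partial latin square can be completed if each row, column and symbol is used in at most a quarter of its cells. For large orders this was reduced to a fractional problem in \cite{BKLOT}, and it has been proved with $0.231$ in place of $1/4$ in \cite{ABLP}. Casselgren and Pham \cite{CP} completed sufficiently sparse edge-colorings of complete graphs. The corresponding problem for $K_n^h$ is our case $\alpha=\beta$, where the threshold turns out to be $(1-o(1))/h$ as $h\to\infty$.

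The results follow from one decomposition theorem, stated in Section \ref{sec:prelim} and proved in Sections \ref{sec:frac}--\ref{sec:abs}. Its main ingredient is a solution of the fractional problem with constants that do not depend on $h$. As in \cite{AFHRRS}, duality turns the fractional problem into one about sums of independent random variables. We then use the iterative absorption method of \cite{BKLO,GKLO}, which is also the method of \cite{CGL}, shrinking the sets of vertices and of colors together.

\section{Decompositions into matchings with prescribed vertex sets}\label{sec:prelim}

An \textit{instance} of order $n$ is a quadruple $\scr I=(V,C,E,S)$. Here $V$ is a set of $n$ vertices, $C$ is a set of $k$ colors, $E$ is a set of $h$-subsets of $V$ called \textit{hyperedges}, and $S\subseteq V\times C$ is a set of \textit{slots}. Hyperedges and slots are together called \textit{items}. When $V$ and $C$ are understood, we identify an instance with its set of items.

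Let $U_c=\{v:(v,c)\in S\}$. The set $V\setminus U_c$ is the \textit{hole} of $c$, and $c$ is \textit{available} on each subset of $U_c$. A \textit{placement} is a pair $(e,c)$ with $e\in E$ and $e\subseteq U_c$. It \textit{covers} $e$ and the $h$ slots $(v,c)$ with $v\in e$. A \textit{packing} is a set of placements that covers no item twice, and a \textit{solution} is a packing that covers every item.

Let $d_E(v)$ and $d_S(v)$ count the hyperedges and the slots at $v$. An instance is \textit{divisible} if $d_E(v)=d_S(v)$ for all $v$ and $h$ divides $|U_c|$ for all $c$. Removing the items covered by a packing preserves divisibility. An instance is \textit{$(\alpha,\beta)$-full} if every hole has at most $\alpha n$ vertices, and every vertex satisfies $d_E(v)\geq(1-\beta)N$ and $d_S(v)\geq(1-\beta)k$.

\begin{example}
\textup{Let $h\mid n$, and take an $(\alpha,\beta)$-sparse coloring of $\scr F\subseteq K_n^h$ with $N$ colors in which every class is a matching. Let $E$ consist of the uncolored hyperedges, and let the hole of $c$ be the set of vertices covered by $\scr F(c)$. This instance is divisible and $(\alpha,\beta)$-full. Its solutions are the completions to a $1$-factorization.}
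\end{example}

\begin{theorem}\label{core}
For each $0<\eta<1$ there is $\theta=\theta(\eta)\in(0,1)$ with the following property. Let $h\geq2$, and let $0<\alpha,\beta<1$ satisfy
\begin{equation}\label{safe}
\beta<\frac{1-\eta}{h}\qquad\text{and}\qquad \beta<\theta(1-\alpha)^{h-1}.
\end{equation}
Then every divisible $(\alpha,\beta)$-full instance of sufficiently large order has a solution.
\end{theorem}

Besides the inequalities of Chernoff and Azuma, we need the following three results.

\begin{theorem}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $0<\sigma<1$, $s\geq2$ and $\nu=\sigma/(50s^2)$, and let $\Delta$ be sufficiently large. Let $\scr H$ be an $s$-uniform hypergraph with at most $\exp(\Delta^{\nu^2})$ hyperedges and maximum degree at most $\Delta$, in which any two vertices lie in at most $\Delta^{1-\sigma}$ hyperedges. Given at most $\exp(\Delta^{\nu^2})$ sets $\scr T\subseteq E(\scr H)$, each of size at least $\Delta^{1+\sigma}$, there is a matching $M$ with $|M\cap\scr T|=(1\pm\Delta^{-\nu})|\scr T|/\Delta$ for all of them.
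\end{theorem}

\begin{theorem}[Ferber and Jain \cite{FJ}; Dirac for $h=2$]\label{dirac}
If $n$ is a sufficiently large multiple of $h$, then every $h$-uniform hypergraph on $n$ vertices with minimum vertex degree at least $\frac78\binom{n-1}{h-1}$ has a perfect matching.
\end{theorem}

\begin{theorem}[Bahmanian {\cite[Theorem 4.1]{Bah12}}]\label{detach}
Let $\scr F$ be a hyperedge-colored hypergraph whose hyperedges are multisets, none of which contains a vertex $x$ more than $g(x)$ times. Then each vertex $x$ can be split into $g(x)$ vertices so that all hyperedges become sets and the following hold. In each color, the degree of $x$ is shared as evenly as possible among these vertices. The copies of each multiset are shared as evenly as possible among the sets that amalgamate to it.
\end{theorem}

The next lemma passes from matchings to factors of higher degree.

\begin{lemma}\label{split}
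Let $0<\alpha<1$, $0<\beta<(1-\alpha)^{h-1}$ and $\eps>0$, and let $n$ be sufficiently large. Let $\scr G\subseteq K_n^h$ have vertex set $V$ and minimum degree at least $(1-\beta)N$. Let $b_1,\dots,b_q:V\to\{0,\dots,r\}$ satisfy $\sum_jb_j(v)=d_{\scr G}(v)\geq(1-\beta)qr$ for each $v$. Suppose that each $\sum_vb_j(v)$ is a multiple of $h$ and is at least $(1-\alpha)rn$. Then there is a divisible $(\alpha+\eps,\beta+\eps)$-full instance on $V$ with $qr$ colors, any solution of which gives a coloring of $\scr G$ with $d_{\scr G(j)}(v)=b_j(v)$ for all $v$ and $j$.
\end{lemma}
\begin{proof}
We may assume that $\beta+\eps<(1-\alpha)^{h-1}$. Put $k=qr$, so $(1-\beta)N\leq k\leq N/(1-\beta)$. For each $j$, go through the vertices and put $v$ into the next $b_j(v)$ of the sets $U_{j,1},\dots,U_{j,r}$ in cyclic order. Each set receives at least $(1-\alpha)n-1$ vertices.

Now take $i=1,\dots,r-1$ in turn. If $|U_{j,i}|\equiv t\pmod h$ with $0<t<h$, choose a remaining hyperedge of $\scr G$ that is the union of a $t$-subset of $U_{j,i}$ and an $(h-t)$-subset of $U_{j,i+1}$. Color it $j$, delete it, and delete the two subsets from the respective sets. At the end all the sizes are multiples of $h$.

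At most $k$ hyperedges are deleted in all. In each choice we avoid the boundedly many vertices that already lie in at least $\eps(1-\beta)k/2$ deleted hyperedges. This is possible: after fixing a vertex of $U_{j,i}$, there are at least $((1-\alpha)^{h-1}-o(1))n^{h-1}$ ordered choices for the other vertices, and at most $(\beta+\eps+o(1))n^{h-1}$ of them fail to give a remaining hyperedge. The remaining hyperedges and the sets $U_{j,i}$ form the required instance. Given a solution, merge the colors $(j,1),\dots,(j,r)$ into $j$.
\end{proof}

\section{Embedding sparse hyperedge-colorings into factorizations}\label{sec:main}

In this section we solve the completion problem for sparse colorings. We then show that neither inequality in \eqref{safe} can be dropped.

\begin{theorem}\label{main}
Suppose that $\alpha$ and $\beta$ satisfy \eqref{safe}, and that $n$ is sufficiently large in terms of $h,\alpha,\beta$ and $\eta$. For any $r$, an $(\alpha,\beta)$-sparse $q$-hyperedge-coloring of $\scr F\subseteq K_n^h$ can be extended to an $r$-factorization of $K_n^h$ if and only if
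\begin{enumerate}[\upshape(i)]
\item $h\mid rn$,
\item $r\mid N$,
\item $q\leq N/r$, and
\item $d_{\scr F(j)}(v)\leq r$ for each vertex $v$ and $1\leq j\leq q$.
\end{enumerate}
\end{theorem}
\begin{proof}
An $r$-factor has $rn/h$ hyperedges, and an $r$-factorization has $N/r$ factors. This gives the necessity of (i)--(iii), and that of (iv) is clear.

Conversely, let $\scr G$ consist of the uncolored hyperedges, and let $b_j(v)=r-d_{\scr F(j)}(v)$ for $1\leq j\leq N/r$. Then $\sum_jb_j(v)=d_{\scr G}(v)\geq(1-\beta)N$. Also $\sum_vb_j(v)=rn-h|E(\scr F(j))|$ is a multiple of $h$ and is at least $(1-\alpha)rn$. Apply Lemma \ref{split} with $\eps$ so small that $(\alpha+\eps,\beta+\eps)$ satisfies \eqref{safe}, and then apply Theorem \ref{core}.
\end{proof}

\begin{theorem}\label{small}
For each $h\geq2$ and $0<\beta<1/h$ there is $\alpha>0$ for which the conclusion of Theorem \ref{main} holds.
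\end{theorem}
\begin{proof}
By Lemma \ref{split}, after slightly increasing $\alpha$ and $\beta$, it is enough to solve a large divisible $(\alpha,\beta)$-full instance with $k=N$. Implicit constants here depend only on $h$ and $\beta$. Let $W$ be the set of vertices that lie in more than $\sqrt\alpha k$ holes, so $|W|\leq\sqrt\alpha n$.

There are $O(\alpha nk)$ hyperedges with at least two vertices in $W$, and each vertex lies in $O(\sqrt\alpha k)$ of them. Color them greedily, avoiding the $O(\sqrt\alpha k)$ colors that have already been used at least $\sqrt\alpha n$ times. This is possible for small $\alpha$, since each hyperedge initially has at least $(1-h\beta)k$ available colors.

Next, for each $v\in W$ in turn, match the remaining hyperedges at $v$ with the remaining colors at $v$, respecting availability. The two sets have the same size, which is at least $k/3$. Throughout, each hole has $O(\sqrt\alpha n)$ vertices. Each vertex outside $W$ stays in $O(\sqrt\alpha k)$ holes, because it lies in $O(\sqrt\alpha k)$ hyperedges that meet $W$. So every vertex of the bipartite graph at $v$ has $O(\sqrt\alpha k)$ non-neighbors, and there is a perfect matching.

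What remains is a divisible $(O(\sqrt\alpha),O(\sqrt\alpha))$-full instance on $V\setminus W$. For small $\alpha$ it has a solution by Theorem \ref{core}.
\end{proof}

\begin{lemma}\label{sharp}
If $\beta>\min\{1/h,(1-\alpha)^{h-1}\}$ and $n$ is a large multiple of $h$, then conditions \textup{(i)--(iv)} are not sufficient for $(\alpha,\beta)$-sparse colorings with $r=1$.
\end{lemma}
\begin{proof}
Suppose that $\beta>1/h$, and fix a hyperedge $e$. Choose $N$ hyperedges that each meet $e$ in one vertex, at most $\lceil N/h\rceil$ at each vertex of $e$, and give them distinct colors. Vertices outside $e$ lie in $o(N)$ of them, so the coloring is sparse. No color is left for $e$.

Suppose that $\beta>(1-\alpha)^{h-1}$. Give color $1$ to $\lfloor\alpha n/h\rfloor$ disjoint hyperedges, with union $P$, and fix $v\notin P$. There are $((1-\alpha)^{h-1}+o(1))N$ hyperedges that contain $v$ and avoid $P$. Give them distinct colors other than $1$. This coloring is sparse, and color $1$ cannot be used at $v$.
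\end{proof}

These three results give the statements about $\beta_h(\alpha)$ in the introduction. For example, when $h$ is large one may take $\beta=0.99/h$ and $\alpha=0.99(\ln h)/h$ simultaneously. With this choice, neither $0.99$ can be replaced by $1.01$.

\begin{corollary}
There is an absolute constant $B$ with the following property. If $n\geq(2+B/h)m$ and $n$ is large in terms of $h$, then a hyperedge-coloring of any $\scr F\subseteq K_m^h$ can be embedded into an $r$-factorization of $K_n^h$ if and only if \textup{(i)--(iv)} hold.
\end{corollary}
\begin{proof}
Let $\alpha=1/(2+B/h)$ and $\beta=\alpha^{h-1}$. A coloring that satisfies (iv) is $(\alpha,\beta)$-sparse. Bernoulli's inequality gives $\beta(1-\alpha)^{1-h}\leq1/(1+B/2)$ and $h\beta\leq1/(1+B/4)$. So \eqref{safe} holds with $\eta=1/2$ when $B$ is large.
\end{proof}

\section{Extending colorings of the hyperedges that meet a set}\label{sec:hall}

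For a nonempty set $W$ of vertices of $K_n^h$, let $\scr F_W$ consist of all the hyperedges that meet $W$. A coloring of $\scr F_W$ is the analogue of a latin rectangle. It is not sparse, since every hyperedge at a vertex of $W$ is colored.

\begin{theorem}\label{hall}
Let $0<\eta<1$, let $h$ be large in terms of $\eta$, and let $n$ be sufficiently large. If $|W|\leq(1-\eta)n/h^2$, then a $q$-hyperedge-coloring of $\scr F=\scr F_W$ can be extended to an $r$-factorization of $K_n^h$ if and only if conditions \textup{(i)--(iv)} of Theorem \ref{main} hold. The same is true for every $h\geq2$ if $1-\eta$ is replaced by a suitable positive absolute constant.
\end{theorem}
\begin{proof}
Necessity is as before. Assume (i)--(iv), and let $|W|\leq sn/h^2$ with $0<s<1$. Each vertex of $W$ has degree $N$ in $\scr F$, so it has degree exactly $r$ in each of $N/r$ colors. Let $\scr G$ be the complete $h$-uniform hypergraph on the complement $V$ of $W$, and let $b_j(v)=r-d_{\scr F(j)}(v)$ for $v\in V$.

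Since $\scr F(j)$ has at most $r|W|$ hyperedges, the sum $\sum_vb_j(v)=rn-h|E(\scr F(j))|$ is a multiple of $h$ that is at least
\[
r|V|-(h-1)r|W|\geq(1-s/h)r|V|.
\]
Also $\sum_jb_j(v)=d_{\scr G}(v)\geq(1-(h-1)|W|/(n-1))N\geq(1-s/h)N$. We may therefore use Lemma \ref{split} and Theorem \ref{core} with $\alpha=\beta=s/h$, provided that \eqref{safe} holds. Now $(1-s/h)^{h-1}>1/3$. So \eqref{safe} holds, with $\eta/2$ for $\eta$, if $s=1-\eta$ and $h$ is large. It holds for all $h$, with $\eta=1/2$, if $s$ is a small constant.
\end{proof}

\begin{lemma}\label{hallsharp}
Let $0<\eta<1$, let $h$ be large in terms of $\eta$, and let $n$ be a large multiple of $h$. If $|W|=\lceil(1+\eta)n/h^2\rceil$, then conditions \textup{(i)--(iv)} are not sufficient for colorings of $\scr F_W$ with $r=1$.
\end{lemma}
\begin{proof}
Fix a hyperedge $e$ disjoint from $W$. In $\scr F_W$, amalgamate $W$, $e$ and the set of all other vertices into three vertices $x$, $y$ and $z$, respectively. The number of hyperedges containing $y$ is
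\[
\big(h-h(1-(1+\eta)/h^2)^{h-1}+o(1)\big)N.
\]
For large $h$ the coefficient is close to $1+\eta$, and so lies strictly between $1$ and $2$. Only $o(N)$ of these hyperedges contain $y$ more than once. Distribute them among $N$ colors so that each color gets one or two, at most one of which contains $y$ more than once. Then $y$ has degree between $1$ and $h$ in each color.

For each $i\geq2$, distribute the remaining hyperedges with $i$ copies of $x$ as evenly as possible. The hyperedges still uncolored contain one copy of $x$, and their number is of order $nN$. As $x$ has total degree $|W|N$, its degree in each color is so far at most $|W|$. Use these last hyperedges to make it exactly $|W|$. Then $z$ has degree at most $(h-1)|W|\leq n-|W|-h$ in each color.

By Theorem \ref{detach}, we can detach to obtain a coloring of $\scr F_W$ in which every class is a matching. Every color appears at some vertex of $e$, so there is no extension.
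\end{proof}

\section{Fractional and approximate solutions}\label{sec:frac}

The rest of the paper proves Theorem \ref{core}. Fix $\eta$. Choose $A$ large in terms of $\eta$, and then $\theta$ small in terms of $A$. \textit{Neither constant depends on $h$.}

Call $(\alpha,\beta)$ \textit{safe} if \eqref{safe} holds. A safe pair remains safe when it is slightly increased. For a safe pair and $1-\alpha\leq u\leq1$, we have $\beta\leq\beta/u\leq\beta u^{1-h}<\theta$. Bernoulli's inequality gives $(h-1)(1-u)/u\leq u^{1-h}$, so $h\beta/u=h\beta+h\beta(1-u)/u\leq2$. Hence
\begin{equation}\label{power}
(1-s\beta/u)^h\geq\exp(-4s)\qquad\text{for }0\leq s\leq2A.
\end{equation}
In an $(\alpha,\beta)$-full instance, call a color \textit{light} if its hole has at most $A\beta n$ vertices. All but at most $k/A$ colors are light.

For $f:U\to\mathbb R$ and $\x=(x_1,\dots,x_h)\in U^h$, write $f(\x)=\sum_if(x_i)$, and similarly $f(e)=\sum_{v\in e}f(v)$. Define $\|f\|_U=\EE|f(\x)|$, where $\x$ is uniform in $U^h$. This satisfies the triangle inequality. Our first lemma is proved by standard truncation.

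\begin{lemma}\label{norm}
Let $\x$ be uniform in $U^h$. There is an absolute constant $\Gamma$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item $\EE|f(x_1)+\dots+f(x_t)|\leq3\|f\|_U$ for $t\leq h$.
\item $\|f\one_{U'}\|_U\leq3\|f\|_{U'}$ for $\emptyset\neq U'\subseteq U$, and $\|\phi f\|_U\leq13\|f\|_U$ if $|\phi-1|\leq4/h$ on $U$.
\item If $\zeta:U^h\to[0,1]$ satisfies $\EE[\zeta\mid x_i]\leq\gamma\leq1$ for all $i$, then $\EE[\zeta|f(\x)|]\leq\Gamma\sqrt\gamma\|f\|_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\EE f(x_1)$ and $X_i=f(x_i)-m$. Then $h|m|\leq\|f\|_U$, and Jensen's inequality gives $\EE|\sum_{i\leq t}X_i|\leq\EE|\sum_{i\leq h}X_i|\leq2\|f\|_U$. This proves (a). The first part of (b) follows by conditioning on the set of $i$ with $x_i\in U'$. The second follows from $\|\phi f\|_U\leq\|f\|_U+4\EE|f(x_1)|$.

For (c), let $Q=(\sum X_i^2)^{1/2}$ and $q=\EE Q$. By the Marcinkiewicz--Zygmund inequality, $q$ is at most an absolute constant times $\EE|\sum X_i|$, and hence times $\|f\|_U$. Write $X_i=X_i'+X_i''$, where $X_i'=X_i\one[|X_i|\leq4q]$. Let $B_i$ be the event that $\sum_{j\neq i}X_j^2\leq16q^2$. It is independent of $x_i$ and has probability at least $3/4$.

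The events $B_i\cap\{X_i''\neq0\}$ are disjoint, so $\sum|X_i''|\one_{B_i}\leq Q$. Hence $\sum\EE|X_i''|\leq4q/3$. If $\sum X_i'^2\one_{B_i}$ is nonzero, then $Q^2\leq32q^2$, so this sum is always at most $6qQ$. Hence $\sum\EE X_i'^2\leq8q^2$. Since $|\EE\sum X_i'|=|\EE\sum X_i''|\leq4q/3$, we get $\EE(\sum X_i')^2\leq10q^2$. By the Cauchy--Schwarz inequality,
\[
\EE[\zeta|f(\x)|]\leq\gamma h|m|+\gamma\sum\EE|X_i''|+\sqrt{10\gamma}\,q,
\]
and (c) follows.
\end{proof}

\begin{lemma}\label{var}
Let $(U_d)_{d\in D}$ be sets such that each element of $U$ lies outside at most $\beta'|D|$ of them, and let $0\leq a_d\leq a$. If $\mathbf y$ is uniform in $U^{h-1}$, then $|D|^{-1}\sum_da_d\one[\mathbf y\in U_d^{h-1}]$ has variance at most $a^2h\beta'^2$.
\end{lemma}
\begin{proof}
Let $p_d$ be the fraction of $U$ inside $U_d$, and let $t_{dd'}$ be the fraction outside both $U_d$ and $U_{d'}$. The fraction inside both is $p_d+p_{d'}-1+t_{dd'}\leq p_dp_{d'}+t_{dd'}$. So the covariance of the two indicators is at most $(h-1)t_{dd'}$. The average of $t_{dd'}$ over all ordered pairs is at most $\beta'^2$.
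\end{proof}

\begin{lemma}\label{frac}
Let $(\alpha,\beta)$ be safe, let $\xi>0$ be small in terms of $h$ and $\theta$, and let $n$ be sufficiently large. Consider an $(\alpha,\beta)$-full instance of order $n$ in which $\lambda(v)=d_E(v)/d_S(v)$ is within $\xi$ of $1$ for each $v$. Then the placements can be given weights in $[0,R/k]$, where $R=2(1-\alpha)^{1-h}/\eta$, so that each hyperedge is covered with total weight $1$ and each slot $(v,c)$ with total weight $\lambda(v)$.
\end{lemma}
\begin{proof}
Step (I) defines weights that are correct on the hyperedges, and step (II) shows that they are nearly correct on the slots. Steps (III) and (IV) remove the error by duality.

\smallskip\noindent(I) Put $u_c=|U_c|/n$ and $a_c=u_c^{1-h}$, so that $\beta a_c<\theta$. For $\x\in V^h$ let
\[
\Lambda(\x)=\frac1k\sum_da_d\one[\x\in U_d^h]\geq1-h\beta\geq\eta.
\]
For a placement $(e,c)$, let $w_0(e,c)=a_c/(k\Lambda(e))$. Set $w_0(e,c)=0$ for other pairs. Then $\sum_cw_0(e,c)=1$ for each $e\in E$, and $2w_0\leq R/k$.

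Let $\kappa=n^{h-1}/((h-1)!\,k)$. The degree conditions give $|\kappa-1|\leq3\theta$. Put $\psi(\x)=\kappa/\Lambda(\x)$ if the entries of $\x$ form a hyperedge, and $\psi(\x)=0$ otherwise. Write $\EE_c$ for expectation over uniform $\x\in U_c^h$. For any symmetric function $F$,
\begin{equation}\label{scale}
\sum_ew_0(e,c)F(e)=\frac{|U_c|}{h}\,\EE_c[\psi F].
\end{equation}

\smallskip\noindent(II) We claim that for all $c$ and $i$,
\begin{equation}\label{close}
\EE_c\big[|\psi-1|\bigm|x_i\big]\leq\frac{8}{A\eta}.
\end{equation}
Fix $c$, and condition on $x_i=v$ throughout this step. If $v\in U_d$, then the term of color $d$ in $k\Lambda$ has mean $b_d=(u_{cd}/(u_cu_d))^{h-1}$, where $u_{cd}=|U_c\cap U_d|/n$. Otherwise the term is zero.

Let $t_d=1-u_c-u_d+u_{cd}$ be the fraction of vertices in both holes. Then $u_cu_d-u_{cd}(1-t_d)=(u_c-u_{cd})(u_d-u_{cd})\geq0$. If $u_c<1$, convexity on $[0,1-u_c]$ therefore gives
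\[
b_d\leq(1-t_d)^{1-h}\leq1+\frac{t_d\,a_c}{1-u_c}.
\]
The average of $t_d$ is at most $\beta(1-u_c)$, so $\Lambda$ has mean at most $1+\theta$. This also holds if $u_c=1$, since then $b_d=1$.

Let $\Lambda_1\leq\Lambda$ be the contribution of the light colors. For light $d$, we have $u_d\geq1/2$ and $a_d\leq\exp(4A)$. Since $u_{cd}\geq u_cu_d-(1-u_c)(1-u_d)$, we also have
\[
b_d\geq1-\frac{(h-1)(1-u_c)(1-u_d)}{u_cu_d}\geq1-2A\beta a_c\geq1-2A\theta.
\]
So $\Lambda_1$ has mean at least $(1-1/A-\beta)(1-2A\theta)\geq1-2/A$. By Lemma \ref{var}, its standard deviation is at most $\exp(4A)\sqrt{h\beta^2}\leq\exp(4A)\sqrt\theta\leq1/A$. Thus $\max\{1-\Lambda,0\}$ has mean at most $3/A$, and $|\Lambda-1|$ has mean at most $\theta+6/A$.

The probability that $\x$ is not a hyperedge is at most $(\beta+o(1))a_c\leq2\theta$. On hyperedges, $|\psi-1|\leq(|\kappa-1|+|\Lambda-1|)/\eta$. Together these bounds give \eqref{close}.

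\smallskip\noindent(III) Let $\scr P$ be the polytope of weightings $w$ with $0\leq w\leq2w_0$ and $\sum_cw(e,c)=1$ for all $e\in E$. Suppose that no member of $\scr P$ is correct on every slot. By the separating hyperplane theorem, there are functions $f_c:U_c\to\mathbb R$ such that
\begin{equation}\label{dual}
\sum_{e,c}w(e,c)f_c(e)<\sum_{(v,c)\in S}\lambda(v)f_c(v)\qquad\text{for all }w\in\scr P.
\end{equation}
Subtracting the same function $g$ from every $f_c$ reduces both sides by $\sum_vd_E(v)g(v)$.

Let $C_0$ be the set of colors whose holes have at most $2\beta n$ vertices. Then $|C_0|\geq k/2$, and each vertex $v$ lies in $U_d$ for a fraction $\phi(v)\geq1-2\beta$ of the colors $d\in C_0$. By choosing $g$, we may assume that $\sum_{d\in C_0,\,v\in U_d}f_d(v)=0$ for every $v$. Consequently
\begin{equation}\label{avg}
\frac1{|C_0|}\sum_{d\in C_0}(f_c-f_d)\one_{U_d}=\phi f_c\quad\text{on }U_c.
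\end{equation}

Put $\Phi=\sum_c(|U_c|/h)\|f_c\|_{U_c}$. By \eqref{scale}, the left side of \eqref{dual} at $w_0$, minus the right side, equals
\[
\sum_c\frac{|U_c|}h\EE_c[(\psi-1)f_c(\x)]-\sum_{(v,c)\in S}(\lambda(v)-1)f_c(v).
\]
Apply Lemma \ref{norm}(c) with $\zeta=\eta|\psi-1|/2$ to the first sum, using \eqref{close}. Apply Lemma \ref{norm}(a) with $t=1$ to the second. The displayed quantity has absolute value at most
\begin{equation}\label{loss}
\Big(\frac{4\Gamma}{\eta\sqrt A}+3h\xi\Big)\Phi\leq\exp(-16)\Phi.
\end{equation}

\smallskip\noindent(IV) Now shift weight towards the colors with larger $f_c(e)$, by setting
\[
w(e,c)=w_0(e,c)\Big(1+\sum_dw_0(e,d)\operatorname{sgn}(f_c(e)-f_d(e))\Big).
\]
By antisymmetry $w\in\scr P$. Replacing $w_0$ by $w$ increases the left side of \eqref{dual} by
\[
G=\frac12\sum_{e,c,d}w_0(e,c)w_0(e,d)|f_c(e)-f_d(e)|.
\]
Call $\x$ \textit{good} if $\psi(\x)\geq1/2$. For good $\x$ we have $\psi/\Lambda=\psi^2/\kappa\geq1/8$. As $a_d\geq1$, equation \eqref{scale} gives
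\[
G\geq\frac1{16}\sum_c\frac{|U_c|}{h}\cdot\frac1k\sum_{d\in C_0}G_{cd},\qquad
G_{cd}=\EE_c\big[\one[\x\in U_d^h,\ \x\text{ good}]\,|f_c(\x)-f_d(\x)|\big].
\]

Let $d\in C_0$. By \eqref{power}, $(u_{cd}/u_c)^h\geq\exp(-8)$. By \eqref{close}, a uniform $\x\in(U_c\cap U_d)^h$ therefore fails to be good with probability at most $16\exp(8)/(A\eta)$, conditional on any one entry. Since $A$ is large, parts (c) and (b) of Lemma \ref{norm} give
\[
G_{cd}\geq\frac{\exp(-8)}2\|f_c-f_d\|_{U_c\cap U_d}\geq\frac{\exp(-8)}6\|(f_c-f_d)\one_{U_d}\|_{U_c}.
\]
We have $|1/\phi-1|\leq4\beta\leq4/h$. So \eqref{avg}, the triangle inequality and Lemma \ref{norm}(b) yield
\[
\frac1k\sum_{d\in C_0}G_{cd}\geq\frac{\exp(-8)}{12}\|\phi f_c\|_{U_c}\geq\frac{\exp(-8)}{156}\|f_c\|_{U_c}.
\]
Hence $G\geq\exp(-16)\Phi$. In view of \eqref{loss}, this contradicts \eqref{dual}.
\end{proof}

\begin{lemma}\label{nibble}
Under the hypotheses of Lemma \ref{frac}, some packing leaves uncovered at most $4\xi k$ hyperedges and $4\xi k$ slots at each vertex, and at most $4\xi n$ slots of each color.
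\end{lemma}
\begin{proof}
Keep each placement independently with probability $k/R$ times its weight. Regard the kept placements as an $(h+1)$-uniform hypergraph on the items. By Chernoff's inequality, we may assume that all degrees are $(1\pm(\xi+o(1)))k/R$. Two items lie in at most $n^{h-2}$ placements, and $k=\Theta(n^{h-1})$.

Apply Theorem \ref{egj} with $\Delta=(1+3\xi/2)k/R$ and $\sigma=1/(2h)$. For the sets $\scr T$, take the kept placements whose hyperedge contains a given vertex, and the kept placements of a given color. Each set has size $\Omega(n\Delta)$. The resulting packing covers at least $(1-2\xi)d_E(v)$ hyperedges at each vertex $v$, and equally many slots. It also covers at least $(1-3\xi)|U_c|$ slots of each color $c$.
\end{proof}

\section{Reducing to a smaller instance}\label{sec:cover}

In this section we cover all the items outside a small part of an instance, while using few items of that part. The first lemma adapts a random selection argument of \cite{BKLO}.

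\begin{lemma}\label{many}
Let $\scr H_1,\dots,\scr H_t$ be disjoint hypergraphs of maximum degree at most $\Delta$. Suppose that certain pairs of hyperedges from different $\scr H_i$ are in conflict, and that for positive integers $D$ and $B$:
\begin{enumerate}[\upshape(a)]
\item each $\scr H_i$ has a perfect matching after the deletion of any sub-hypergraph of maximum degree at most $2D$;
\item each hyperedge conflicts with at most $D^2/(4\Delta)$ others;
\item a matching in $\scr H_j$ conflicts with at most $B$ hyperedges at any one vertex of $\scr H_i$; and
\item the total number of vertices is less than $\exp(D/(2B))$.
\end{enumerate}
Then the $\scr H_i$ have perfect matchings with no conflicts between them.
\end{lemma}
\begin{proof}
Treat the $\scr H_i$ in order, calling a hyperedge \textit{blocked} if it conflicts with an earlier choice. If each vertex of $\scr H_i$ lies in at most $D$ blocked hyperedges, then (a) gives $D$ disjoint perfect matchings of unblocked hyperedges. Choose one of them uniformly. Otherwise choose nothing. Each hyperedge is then chosen with conditional probability at most $1/D$.

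Fix a vertex of $\scr H_i$, and let $X_j\in[0,B]$ count the hyperedges at this vertex that conflict with the $j$th choice, where $j<i$. By (b), the conditional means of the $X_j$ are bounded by fixed numbers whose sum is at most $D/4$. Since $\exp(x)\leq1+2x$ on $[0,1]$, we get $\EE\exp(\sum X_j/B)\leq\exp(D/(2B))$. So $\sum X_j>D$ with probability at most $\exp(-D/(2B))$. By (d), with positive probability a matching is chosen at every step.
\end{proof}

Given $V'\subseteq V$ and $C'\subseteq C$, call their members \textit{inner}. Call a hyperedge inner if it lies in $V'$, and a slot inner if it lies in $V'\times C'$. All other vertices, colors and items are \textit{outer}.

\begin{lemma}\label{cover}
Let $\alpha,\beta,\eps>0$ and $0<\mu<1/4$, and let $(\alpha+3\mu,\beta+3\mu)$ be safe. There is $\xi>0$ such that the following holds for large $n$. Consider an instance of order $n$ with $n'=\lfloor\mu n\rfloor$ inner vertices and $k'$ inner colors, where $\mu^{h-1}k/2\leq k'\leq2\mu^{h-1}k$. Suppose that:
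\begin{enumerate}[\upshape(C1)]
\item each hole has at most $\alpha n$ vertices, of which at most $\alpha n'$ are inner;
\item each vertex lies in the holes of at most a fraction $\beta$ of the inner colors, and of at most a fraction $\beta$ of the outer colors;
\item for each $v$ and $t$, among the $h$-sets that contain $v$ and exactly $t$ inner vertices other than $v$, at most a fraction $\beta$ are not hyperedges; and
\item $d_E(v)=d_S(v)$ for outer $v$, $h$ divides $|U_c|$ for outer $c$, and at each inner vertex the numbers of outer hyperedges and outer slots differ by at most $\xi k$.
\end{enumerate}
Then some packing covers all outer items, at most $\eps k$ inner items at each vertex, and at most $\eps n$ inner slots of each color.
\end{lemma}
\begin{proof}
Choose $\rho$ small in terms of the given constants, and then $\xi$ small in terms of $\rho$. The implicit constants below do not depend on $\rho$ or $\xi$. Note that $k=\Theta(n^{h-1})$. Put
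\[
N'=\binom{n'}{h-1},\qquad T=\rho N',\qquad p=(1-\alpha)^{h-1},\qquad \delta=\exp(-4A)/10.
\]
A \textit{spoke} is a hyperedge with exactly one outer vertex. In this proof, a \textit{light} color is an inner color whose hole has at most $A\beta n'$ inner vertices. By (C2), all but at most $k'/A$ inner colors are light. So each hyperedge has at least $\eta k'/2$ available light colors.

\smallskip\noindent(I) We first reserve some outer items, making all choices independently. Reserve each spoke with probability $\rho$. At an outer vertex $v$, reserve each slot of a light color with probability $\rho_v$. At an inner vertex $v$, reserve each slot of an outer color with probability $\rho_v$. In both cases, $\rho_v$ is chosen so that the expected numbers of reserved spokes and reserved slots at $v$ agree.

By (C2) and (C3), every $\rho_v$ is $\Theta(\rho)$. For outer $v$ we have $T/(2k')\leq\rho_v\leq2T/k'$. For inner $u$ and $u'$ we have $(\rho_u/\rho_{u'})^{h-1}\leq(1-\beta)^{-2(h-1)}<8$.

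For outer $v$, let $L_v$ be the set of reserved spokes at $v$, and let $J_v$ be the set of colors reserved at $v$. For outer $c$, let $Q_c$ be the set of vertices at which $c$ is reserved. With high probability the following hold.
\begin{enumerate}[(R1)]
\item At each vertex, the numbers of reserved spokes and reserved slots are $O(\rho k)$ and differ by $o(k)$. Also $|L_v|,|J_v|\leq2T$ and $|Q_c|=\Theta(\rho n)$, and each inner color has $O(\rho n)$ reserved slots.
\item Each hyperedge with at least two outer vertices has $\Omega(\rho^hk)$ available colors that are reserved at all its outer vertices. For each slot $(v,c)$ with $v$ and $c$ outer, $\Omega(\rho^hk)$ spokes of $L_v$ have all their inner vertices in $Q_c$.
\item Each spoke at an outer vertex $v$ has at least $\eta T/5$ available colors in $J_v$. Each inner color $c$ with $v\in U_c$ is available on at least $pT/3$ spokes of $L_v$, and on at least $3\delta T$ of them if it is light.
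\item For each outer $c$ and inner $u$, at most $9\theta\binom{|Q_c|}{h-1}$ of the $(h-1)$-subsets of $Q_c\setminus\{u\}$ fail to form a hyperedge with $u$.
\item Each inner hyperedge lies in $O(\rho^hk)$ sets $Q_c$. For each inner slot $(u,c)$, there are $O(\rho^2k)$ reserved spokes that contain $u$ and have $c$ reserved at their outer vertex. If $h\geq3$, each inner vertex lies in $O(\rho n^{h-2})$ spokes of each $L_v$.
\item If $J\subseteq J_v$ and $|J|\geq\delta T$, then all but at most $\delta T$ spokes of $L_v$ have at least $\delta|J|$ available colors in $J$.
\end{enumerate}

To check the expectations in (R2) and (R3), note that if $v\in U_c$ is outer, then $c$ is available on at least $(p-\beta-o(1))N'\geq pN'/2$ spokes at $v$. If $c$ is light, \eqref{power} lets us replace $p$ by $10\delta$. In (R4), the expected count is at most $\beta N'\max_u\rho_u^{h-1}$, while $\binom{|Q_c|}{h-1}\geq(p-o(1))N'\min_u\rho_u^{h-1}$ with high probability. The other expectations are immediate.

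For concentration, expose the slots first and the spokes afterwards. A count of $(h-1)$-subsets of $Q_c$ changes by at most $n^{h-2}$ when one choice changes, so Azuma's inequality applies to it. All other counts are sums of independent indicators. There are polynomially many counts, each with exponentially small failure probability. This proves (R1)--(R5).

For (R6), expose $J_v$. With high probability $|J_v|\leq 2T$ and each inner vertex lies in the holes of at most $3\beta T$ of its colors. Fix $J$, and take a uniform $(h-1)$-tuple of inner vertices. The fraction of $J$ available on it has mean at least $10\delta$. By Lemma \ref{var}, its variance is at most $h(3\beta/\delta)^2\leq9\theta/\delta^2$. By Chebyshev's inequality, at most $2\theta\delta^{-4}N'$ spokes at $v$ have fewer than $\delta|J|$ available colors in $J$. The probability that more than $\delta T$ of them are reserved is at most $(6\theta\delta^{-5})^{\delta T}\leq8^{-T}$. There are at most $4^T$ sets $J$, so (R6) holds with high probability. Fix a choice that satisfies (R1)--(R6).

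\smallskip\noindent(II) Delete the inner items and the reserved items. The remaining instance is $(\alpha+3\mu,\beta+3\mu)$-full. By (C4) and (R1), it has $|\lambda(v)-1|\leq2\xi$ for all $v$. Take a packing of it from Lemma \ref{nibble}, and call its uncovered items \textit{stray}. There are $O(\xi k)$ stray items at each vertex and $O(\xi n)$ stray slots of each color.

\smallskip\noindent(III) Color the stray hyperedges with at least two outer vertices greedily, using colors from (R2). Earlier choices exclude only $O(\xi k)$ colors. Next, cover each stray slot $(v,c)$ with $v$ and $c$ outer by giving color $c$ to a spoke from (R2). Earlier choices have used $O(\xi k)$ spokes at $v$ and $O(\xi n)$ slots of color $c$, so they exclude only $O(\xi k)$ spokes.

This step covers $O(\xi k)$ inner slots at each vertex. By (R1) it covers $O(\rho n)$ inner slots of each color, and it covers none if $h=2$.

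\smallskip\noindent(IV) Let $v$ be outer. The uncovered hyperedges at $v$ are now all spokes, and the uncovered slots at $v$ all have inner colors. By (C4) these two sets have the same size. They differ from $L_v$ and $J_v$ in $O(\xi k)$ elements. Let $\scr H_v$ be the bipartite graph between them whose edges are the placements with no covered item. By (R5), the inner slots used in (III) have removed only $O(\rho^2k)$ edges at each vertex of $\scr H_v$.

Let $\gamma=\min\{\delta^2,p\}/30$ and $D=\lfloor\gamma T\rfloor$. We verify condition (a) of Lemma \ref{many}. After a subgraph of maximum degree at most $2D$ is deleted, each degree bound in (R3) and (R6) has lost at most $3\gamma T$ in all. Suppose that there is no perfect matching. By Hall's theorem, there are a set $L$ of spokes and a set $J$ of colors, with no edge between them, such that $|L|+|J|$ exceeds the size of one side. Both sets are nonempty.

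Applying (R3) to a spoke of $L$ gives $|L|>(\eta/5-3\gamma)T\geq2\delta T$. Applying it to a color of $J$ gives $|J|>pT/5$. So $J$ contains a color of $J_v$, which is light, and (R3) now gives $|J|>2\delta T$. By (R6) applied to $J\cap J_v$, some spoke of $L$ has at least $(\delta^2-3\gamma)T>0$ neighbors in $J$. This is a contradiction.

Declare edges of different graphs $\scr H_v$ to be in conflict if they share an inner slot. Consider the edges, over all $v$, that use a given inner slot $(u,c)$. By (R5), $O(\rho^2k)$ of them use both a reserved spoke and a reserved slot. Those with a stray spoke or a stray slot number $O(\xi k)$. As $\Delta=O(\rho k)$ and $D=\Theta(\rho k)$, condition (b) holds for small $\rho$.

A matching in one of the graphs covers at most $n^{h-2}$ slots at each inner vertex, and at most $h-1$ inner slots of each color. So (c) holds with $B=hn^{h-2}$, and (d) holds for large $n$. Lemma \ref{many} therefore covers all the remaining items at outer vertices.

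\smallskip\noindent(V) Let $c$ be outer, and let $Q_c^*\subseteq V'$ be the set of vertices at which a slot of color $c$ is still uncovered. Its size is a multiple of $h$ by (C4), and it differs from $Q_c$ in $O(\xi n)$ vertices. No inner hyperedge has been used yet. Let $\scr H_c$ be a copy of the hypergraph that $E$ induces on $Q_c^*$. By (R4), its minimum degree is at least $\frac{15}{16}\binom{|Q_c^*|-1}{h-1}$.

By Theorem \ref{dirac}, condition (a) of Lemma \ref{many} holds with some $D=\Theta(\rho^{h-1}k)$, while $\Delta=O(\rho^{h-1}k)$. Declare copies of the same hyperedge to be in conflict. By (R5), a hyperedge has $O(\rho^hk)+O(\xi k)$ copies, so (b) holds. Conditions (c) and (d) hold with $B=1$. Lemma \ref{many} now covers the last outer items.

\smallskip
Finally, inner items were used only in (III)--(V). Each placement in these steps uses a reserved or stray item at every one of its vertices, and a reserved or stray slot of its color. So $O(\rho k)$ inner items are used at each vertex, and $O(\rho n)$ inner slots of each color. These numbers are at most $\eps k$ and $\eps n$ when $\rho$ is small.
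\end{proof}

\section{Absorbing the last items}\label{sec:abs}

Repeated use of Lemma \ref{cover} will leave a bounded set of items. The next lemma prepares for this in advance. Here ``bounded'' means bounded independently of $n$.

\begin{lemma}\label{absorb}
Let $(\alpha,\beta)$ be safe, and consider a large divisible $(\alpha,\beta)$-full instance. Let $V^*\subseteq V$ and $C^*\subseteq C$ satisfy $|V^*|\leq\beta n$ and $|C^*|\leq\beta k$. Let $\scr L$ be a bounded divisible set of items that involve only $V^*$ and $C^*$. Then there is a bounded set $\scr A$ of items, each involving a vertex outside $V^*$ or a color outside $C^*$, such that both $\scr A$ and $\scr A\cup\scr L$ have solutions.
\end{lemma}
\begin{proof}
Call a vertex or color \textit{fresh} if it is outside $V^*$ and $C^*$ and has not yet been used in the construction. We need two facts.
\begin{enumerate}[(F1)]
\item Some fresh light color is available on any given $h+1$ vertices.
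\item For any color $a$, light color $b$ and vertices $x,y$, there is a set $Y\subseteq U_a\cap U_b$ of $h-1$ fresh vertices such that $Y\cup\{x\}$ and $Y\cup\{y\}$ are hyperedges.
\end{enumerate}
The first holds because $1-(h+1)\beta-1/A>2\beta$. For the second, let $u=|U_a|/n$. At least $(u-2A\beta)n$ vertices of $U_a\cap U_b$ are fresh. By \eqref{power} they contain at least $(1-o(1))\exp(-8A)u^{h-1}N>3\beta N$ sets of size $h-1$, and at most $2\beta N$ of these fail.

Partition the slots of $\scr L$ into \textit{groups} $T_i\times\{c_i\}$ with $|T_i|=h$, for $1\leq i\leq t$. By divisibility, $\scr L$ has $t$ hyperedges $e_1,\dots,e_t$, and each vertex lies in as many $T_i$ as $e_i$. Ryser's interchange theorem \cite{Ryser} says that two $0$--$1$ matrices with the same row and column sums are connected by $2\times2$ interchanges. So $(T_1,\dots,T_t)$ can be turned into $(e_1,\dots,e_t)$ by boundedly many steps, each of which exchanges some $x\in T_i\setminus T_j$ with some $y\in T_j\setminus T_i$. We carry out these steps on the groups, while building two sets $M^+$ and $M^-$ of placements.

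Let $a$ and $b$ be distinct colors with $b$ light, and let $x,y\in U_a\cap U_b$ be distinct. To make the \textit{switch} $(x,y;a,b)$, take $Y$ from (F2). Put $(Y\cup\{x\},a)$ and $(Y\cup\{y\},b)$ into $M^+$, and put $(Y\cup\{x\},b)$ and $(Y\cup\{y\},a)$ into $M^-$. The two pairs cover the same items involving $Y$. In addition, the first pair covers $(x,a)$ and $(y,b)$, and the second covers $(x,b)$ and $(y,a)$.

To \textit{recolor} a group $\{x_1,\dots,x_h\}\times\{a\}$ with a fresh light color $b$ available on it, choose a hyperedge $e=\{y_1,\dots,y_h\}$ of fresh vertices in $U_a\cap U_b$. This exists by (F2), applied with $x=y$ a fresh vertex of $U_a\cap U_b$. Make the switches $(x_i,y_i;a,b)$ for $1\leq i\leq h$, put $(e,a)$ into $M^+$, and put $(e,b)$ into $M^-$.

To exchange $x\in T_i$ with $y\in T_j$, first recolor the two groups with fresh light colors $a$ and $b$ that are available on $T_i\cup\{y\}$ and $T_j\cup\{x\}$, respectively. These exist by (F1). Then make the switch $(x,y;a,b)$.

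In each recoloring or exchange, a slot that leaves a group is covered once by $M^+$, and a slot that enters a group is covered once by $M^-$. Every other item used involves a fresh vertex, and is covered once by each of $M^+$ and $M^-$. A slot that enters has a color outside $C^*$, and it enters only once. At the end the groups are $e_i\times\{b_i\}$ for some colors $b_i$, and we add the placements $(e_i,b_i)$ to $M^+$. Then $M^+$ and $M^-$ are packings. If $\scr A$ is the set of items covered by $M^-$, then $M^+$ covers exactly $\scr A\cup\scr L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $\scr I$ be the given instance. Choose $\eps>0$ so that $(\alpha+4\eps,\beta+4\eps)$ is safe, and let $\mu=\min\{\eps,\beta\}/3$. Take $\xi$ from Lemma \ref{cover}, applied with $\alpha+3\eps$, $\beta+3\eps$ and $\eps\mu^{2h}$ in place of $\alpha$, $\beta$ and $\eps$. Let $m$ be large in terms of these constants, and let $n$ be large in terms of $m$.

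\smallskip\noindent(I) Put $n_0=n$ and $n_{i+1}=\lfloor\mu n_i\rfloor$. Let $\ell$ be the last index with $n_\ell\geq m$, and put $k_i=\lceil k(n_i/n)^{h-1}\rceil$. Choose uniformly random chains $V=V_0\supseteq\dots\supseteq V_\ell$ and $C=C_0\supseteq\dots\supseteq C_\ell$ with $|V_i|=n_i$ and $|C_i|=k_i$. Let $\scr I_i$ be the instance induced on $V_i$ and $C_i$, and let $\scr I_{\ell+1}$ be empty. With positive probability the following hold.
\begin{enumerate}[(V1)]
\item For $i<\ell$, the instance $\scr I_i$ with inner sets $V_{i+1}$ and $C_{i+1}$ satisfies (C1)--(C3) with parameters $\alpha+\eps$ and $\beta+\eps$.
\item For $i\leq\ell$, the numbers of hyperedges and slots of $\scr I_i$ at each vertex differ by at most $\xi k_i$.
\end{enumerate}
Indeed, condition on a given vertex or color belonging to level $i$, and on whether it belongs to level $i+1$. Each fraction in (V1) has expectation at most $\alpha$ or $\beta$, as appropriate, up to $O(1/n_i)$. Both counts in (V2) have expectation $(1+O(1/n_i))d_E(v)(n_i/n)^{h-1}$. By Azuma's inequality for sampling without replacement, each condition fails with probability $\exp(-\Omega(n_i))$. The total failure probability is at most $\sum_iO(n_i+k_i)\exp(-\Omega(n_i))$, which is less than $1$ for large $m$. Fix such chains.

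\smallskip\noindent(II) Since $n_\ell<m/\mu$, the instance $\scr I_\ell$ has boundedly many divisible sets of items $\scr L$. Apply Lemma \ref{absorb} to each in turn. For $V^*$ and $C^*$, take $V_1$ and $C_1$ together with the vertices and colors used so far. This gives pairwise disjoint sets $\scr A_{\scr L}$, all disjoint from $\scr I_1$. Remove them from $\scr I$ to obtain a divisible instance $\scr I_0'$.

\smallskip\noindent(III) Suppose that $i<\ell$ and that $\scr I_i'$ is divisible, with $\scr I_{i+1}\subseteq\scr I_i'\subseteq\scr I_i$. Suppose also that $\scr I_i\setminus\scr I_i'$ has at most $\eps\mu^hk_i$ items at each vertex and at most $\eps\mu^hn_i$ slots of each color. All of this holds for $i=0$.

We apply Lemma \ref{cover} to $\scr I_i'\setminus\scr I_{i+2}$ on $V_i$ and $C_i$, with inner sets $V_{i+1}$ and $C_{i+1}$. Each family of colors in (C2), and each family of $h$-sets in (C3), has at least $\mu^{h-1}k_i/3$ members. So passing from $\scr I_i$ to $\scr I_i'$ raises each fraction in (C1)--(C3) by at most $\eps$. Removing $\scr I_{i+2}$ raises it by at most $2\mu\leq\eps$. Condition (C4) follows from the divisibility of $\scr I_i'$ and from (V2) for $\scr I_{i+1}$.

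Remove from $\scr I_i'$ the items covered by the resulting packing, and call the remainder $\scr I_{i+1}'$. It is divisible, and $\scr I_{i+2}\subseteq\scr I_{i+1}'\subseteq\scr I_{i+1}$. Since $\eps\mu^{2h}k_i\leq\eps\mu^hk_{i+1}$ and $\eps\mu^{2h}n_i\leq\eps\mu^hn_{i+1}$, the assumptions of this step hold for $i+1$.

\smallskip\noindent(IV) After $\ell$ rounds, the uncovered items are the sets $\scr A_{\scr L}$ and one divisible set $\scr L_0=\scr I_\ell'\subseteq\scr I_\ell$. Use a solution of $\scr A_{\scr L_0}\cup\scr L_0$, and a solution of $\scr A_{\scr L}$ for each $\scr L\neq\scr L_0$. Together with the packings from (III), these form a solution of $\scr I$.
\end{proof}

\end{document}
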